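\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nt}[1]{\norm{#1}_{\theta}}
\DeclareMathOperator{\spn}{span}

\title[Semi-greedy bases from thresholded sums]{A short construction of a semi-greedy Markushevich basis which is not quasi-greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bern\'a recently showed that a semi-greedy Markushevich basis of a
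quasi-Banach space need not be quasi-greedy. We give a simpler proof of his
theorem, with all of its additional conclusions and the same constant. Our
quasi-norm adds up the coordinates that exceed a threshold and integrates
over the threshold. The estimate behind the construction is that
thresholding at level $t$ moves a scalar by at most $t$.
\end{abstract}
\maketitle

\section{Introduction}

Greedy approximation of a vector begins by locating its $m$ largest
coefficients. One may then keep these coefficients as they are, or replace
them by the best ones available on the same support. The first choice leads
to quasi-greedy and almost greedy bases, and the second to semi-greedy bases.
A systematic account of greedy bases in quasi-Banach spaces can be found in
\cite{AABW}.

In Banach spaces, being semi-greedy is the same as being almost greedy.
Dilworth, Kalton and Kutzarova \cite{DKK} proved this for Schauder bases under
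a cotype assumption, Bern\'a \cite{Berna19} removed that assumption, and
Berasategui and Lassalle \cite{BL} extended the result to Markushevich bases.
Bern\'a \cite{Berna26} then showed that the last statement fails without local
convexity. Related examples are the symmetric almost greedy Markushevich basis
with no Schauder ordering in \cite{AABB}, and the symmetric semi-greedy system
in \cite{ABM} which is not total, and so is not a Markushevich basis.

The purpose of this note is to simplify the proof of the theorem in
\cite{Berna26}. That proof adds to the $\ell_1$-norm a functional which
vanishes on sums of disjoint pairs $c(e_i-e_j)$ and is large on positive
blocks. The functional is a supremum of truncations of Ribe's quasi-linear map
\cite{Ribe}, and the technical work lies in the analysis of the functions
$z\log\max\{|z|,t\}$: a rescaling identity, a bound for their additive defect
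and a local Lipschitz estimate, the last two by case distinctions.

We use a different functional, for which none of this analysis is needed.
Complete $x=(x_n)_{n\ge1}\in\ell_1$ to a sequence with sum zero by putting
$x_0=-\sum_{n\ge1}x_n$, and let
\[
 H(x)=\int_0^\infty\Big|\sum_{n\ge0,\ |x_n|>t}x_n\Big|\,\frac{dt}{t}.
\]
Discarding a scalar of modulus at most $t$ causes an error of at most $t$,
and this cancels the weight $1/t$. The quasi-triangle inequality follows at
once. Homogeneity is the dilation invariance of $dt/t$, and completeness comes
from Fatou's lemma. Opposite coordinates pass each threshold together, so they
contribute nothing, while a block of $m$ ones contributes $\int_1^m m\,dt/t$.
No inequality for the logarithm is used. In this way we obtain the full
statement of \cite[Theorem~1.1]{Berna26}.

\begin{theorem}\label{thm:main}
There is a quasi-Banach sequence space $X\subset\ell_1$, not locally convex,
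in which the unit vectors $(e_n)_{n\in\N}$ form a normalized, $M$-bounded
Markushevich basis, and for which the following hold.
\begin{enumerate}
\item $(e_n)$ is semi-greedy, and fails to be quasi-greedy or almost greedy.
\item Every rearrangement of $(e_n)$ fails to be a Schauder basis of $X$.
\item Permuting the coordinates of a vector does not change its quasi-norm.
\item Given $0<p<1$, there is an equivalent $p$-norm on $X$. For it, $(e_n)$
is still a seminormalized, $M$-bounded Markushevich basis which is semi-greedy
and not quasi-greedy.
\end{enumerate}
The quasi-norm can be any member of a family $(\nt{\cdot})_{\theta>0}$ of
mutually equivalent quasi-norms such that $\nt{e_n}=\norm{e_n^*}=1$ and the
semi-greedy constant satisfies
\[
 C_{\mathrm{sg}}\le 3+\frac{18\theta}{\e}.
\]
\end{theorem}

Our contribution is the use of $H$ in this problem, together with
Lemma~\ref{lem:H}. The surrounding plan is Bern\'a's, including the use of
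lower semicontinuity, the transfer of coefficients in
Theorem~\ref{thm:sg}, the test vectors and the choice of a small $\theta$ to
get $p$-norms. We give all of these steps in full. Thresholded sums also have
a history. Their approximate additivity is a tool in the theory of commutators
\cite[Lemma~2.4]{K98}, and $H$ is a threshold version of the series
$\sum_n|\lambda_1+\dots+\lambda_n|/n$ with which Kalton \cite{K89} described
the commutator subspace of the trace class. Sums of the coefficients outside a
greedy set are used to build quasi-norms in \cite{AABB}. We rely on no result
from these papers.

Section~\ref{sec:prelim} fixes the terminology and states the two classical
theorems that we quote. The space is built in Section~\ref{sec:space}.
Semi-greediness is proved in Section~\ref{sec:sg}, and the remaining
assertions in Section~\ref{sec:failure}. Section~\ref{sec:further}, which is
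not needed for the proof, compares the example with that of \cite{Berna26}.

\section{Preliminaries and notation}\label{sec:prelim}

The scalar field $\F$ may be $\mathbb R$ or $\mathbb C$, and
$\N=\{1,2,\dots\}$.

\subsection{Quasi-Banach spaces and Markushevich bases}

A \emph{quasi-norm with constant $\kappa$} satisfies the axioms of a norm,
with the triangle inequality weakened to
$\norm{x+y}\le\kappa(\norm x+\norm y)$. It is a \emph{$p$-norm} if
$\norm{x+y}^p\le\norm x^p+\norm y^p$, and the space is \emph{quasi-Banach} if
it is complete. We use two standard facts.
\begin{itemize}
\item \emph{The Aoki--Rolewicz theorem} \cite[Chapter~1]{KPR}. If $0<p\le1$,
a quasi-norm with constant $2^{1/p-1}$ is equivalent to a $p$-norm.
\item \emph{The uniform boundedness principle} \cite[Theorem~2.6]{Rudin}. A
pointwise bounded family of continuous linear operators on a quasi-Banach
space is uniformly bounded.
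\end{itemize}

A sequence $(e_n)$ in a quasi-Banach space $X$ is a \emph{Markushevich basis}
if its span is dense and it has continuous biorthogonal functionals $(e_n^*)$
which separate points. It is \emph{seminormalized} if the numbers
$\norm{e_n}$ are bounded and bounded away from zero, and \emph{$M$-bounded} if
$\sup_n\norm{e_n}\norm{e_n^*}<\infty$. For finite $A\subset\N$, put
\[
 E_A=\spn\{e_n:n\in A\},\qquad P_Ax=\sum_{n\in A}e_n^*(x)e_n,\qquad
 \one_A=\sum_{n\in A}e_n.
\]
A rearrangement $(e_{\rho(n)})$ is a \emph{Schauder basis} if
$P_{\{\rho(1),\dots,\rho(m)\}}x\to x$ for all $x\in X$.

\subsection{Greedy-type bases}

A finite set $A$ is \emph{greedy} for $x$ if $|e_j^*(x)|\le|e_n^*(x)|$
whenever $n\in A$ and $j\notin A$. Consider the inequalities
\begin{align*}
 \norm{x-P_Ax}&\le C\norm x,\\
 \norm{x-P_Ax}&\le C\inf\{\norm{x-P_Bx}:|B|\le|A|\},\\
 \inf_{z\in E_A}\norm{x-z}&\le C\inf\{\norm{x-y}:y\in E_B,\ |B|\le|A|\}.
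\end{align*}
The basis is \emph{quasi-greedy}, \emph{almost greedy} or \emph{semi-greedy}
if the first, second or third of them, respectively, holds with one constant
$C$ for all $x$ and all greedy sets $A$ of $x$. The least $C$ in the third is
$C_{\mathrm{sg}}$. Taking $B=\emptyset$ shows that almost greedy bases are
quasi-greedy.

\section{The thresholding quasi-Banach space}\label{sec:space}

For $z\in\F$ and $t>0$, let $[z]_t=z$ if $|z|>t$, and $[z]_t=0$ otherwise.
For $x=(x_n)_{n\ge1}\in\ell_1$, define
\[
 x_0=-\sum_{n\ge1}x_n,\qquad D_t(x)=\sum_{n\ge0}[x_n]_t,\qquad
 H(x)=\int_0^\infty|D_t(x)|\,\frac{dt}t\in[0,\infty].
\]
Each sum $D_t(x)$ has finitely many nonzero terms. The auxiliary entry $x_0$
depends linearly on $x$ and is not counted as a coordinate. In particular,
$\norm x_1=\sum_{n\ge1}|x_n|$ and $\sum_{n\ge0}|x_n|\le2\norm x_1$.

\begin{lemma}\label{lem:H}
Let $x,y\in\ell_1$.
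\begin{enumerate}
\item[(a)] $H(\lambda x)=|\lambda|H(x)$ for every scalar $\lambda\ne0$.
\item[(b)] $H(x+y)\le H(x)+H(y)+6(\norm x_1+\norm y_1)$.
\item[(c)] If $x^{(k)}\to x$ in $\ell_1$, then $H(x)\le\liminf_kH(x^{(k)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $D_t(\lambda x)=\lambda D_{t/|\lambda|}(x)$, and $dt/t$ is
invariant under dilations.

(b) For scalars $u,v$, the defect $\delta_t(u,v)=[u+v]_t-[u]_t-[v]_t$ is zero
when $t\ge|u|+|v|$. Its modulus is always at most $3t$, because
$|[z]_t-z|\le t$. Hence
\begin{equation}\label{eq:scalar}
 \int_0^\infty|\delta_t(u,v)|\,\frac{dt}t\le3(|u|+|v|).
\end{equation}
Now take moduli in $D_t(x+y)=D_t(x)+D_t(y)+\sum_{n\ge0}\delta_t(x_n,y_n)$ and
integrate.

(c) Note that $x^{(k)}_n\to x_n$ uniformly in $n\ge0$. Fix $t>0$ outside the
countable set $\{|x_n|:n\ge0\}$. Since $x_n\to0$, the point $t$ is at positive
distance from this set. So, for large $k$, the sums $D_t(x^{(k)})$ and
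$D_t(x)$ run over the same finite set of indices, and
$D_t(x^{(k)})\to D_t(x)$. Apply Fatou's lemma.
\end{proof}

Let $Y=\{x\in\ell_1:H(x)<\infty\}$, which is a vector space by (a) and (b).
For $\theta>0$ put
\[
 \nt x=\norm x_1+\frac\theta\e H(x),\qquad \kappa_\theta=1+\frac{6\theta}\e.
\]
The factor $1/\e$ serves only to match the constant in
Theorem~\ref{thm:main}. Again by (a) and (b), $\nt\cdot$ is a quasi-norm on
$Y$ with constant $\kappa_\theta$, and different values of $\theta$ clearly
give equivalent quasi-norms. Since $D_t(e_n)=[-1]_t+[1]_t=0$, the unit vectors
lie in $Y$ and $\nt{e_n}=1$. Let $X$ be their closed linear span in $Y$. It
does not depend on $\theta$.

\begin{proposition}\label{prop:basis}
The space $(X,\nt\cdot)$ is complete, and $(e_n)$ is a Markushevich basis of
it with $\nt{e_n}=\norm{e_n^*}=1$. Each permutation of the coordinates is an
isometry of $X$.
\end{proposition}

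\begin{proof}
A Cauchy sequence $(x^{(j)})$ in $Y$ has a limit $x$ in $\ell_1$. By
Lemma~\ref{lem:H}(c),
\[
 \nt{x^{(j)}-x}\le\liminf_k\nt{x^{(j)}-x^{(k)}}\longrightarrow0
 \qquad(j\to\infty).
\]
Thus $x\in Y$ and $x^{(j)}\to x$ in $Y$. So $Y$ is complete, and so is its
closed subspace $X$. The functionals $e_n^*(x)=x_n$ separate points, and they
have norm one because $|x_n|\le\nt x$, with equality at $e_n$. A permutation
of $\N$ preserves $\norm x_1$, $x_0$, every $D_t(x)$ and the span of the unit
vectors, which gives the last assertion.
\end{proof}

\section{Chebyshev approximation on greedy supports}\label{sec:sg}

Call $d$ \emph{paired} if it is a finite sum of disjointly supported vectors
of the form $c(e_i-e_j)$. In that case $d_0=0$, and $D_t(d)=0$ for all $t$
because $[-c]_t=-[c]_t$. Therefore
\begin{equation}\label{eq:paired}
 \nt d=\norm d_1\qquad\text{for every paired vector }d.
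\end{equation}
This is what the transfer argument of \cite{Berna26} requires.

\begin{theorem}\label{thm:sg}
The basis $(e_n)$ of $(X,\nt\cdot)$ is semi-greedy, with
$C_{\mathrm{sg}}\le3\kappa_\theta=3+18\theta/\e$.
\end{theorem}

\begin{proof}
Let $A$ be a greedy set of $x\in X$, let $y\in E_B$ with $|B|\le|A|$, and
write $r=x-y$. Take an injection $\pi:B\setminus A\to A\setminus B$ and form
the paired vector
\[
 d=\sum_{j\in B\setminus A}y_j(e_j-e_{\pi(j)}).
\]
Then $z=y-d$ belongs to $E_A$. For $j\in B\setminus A$ we have
$|x_j|\le|x_{\pi(j)}|$ since $A$ is greedy, and $x_{\pi(j)}=r_{\pi(j)}$ since
$\pi(j)\notin B$. Hence $|y_j|\le|r_j|+|x_j|\le|r_j|+|r_{\pi(j)}|$. The
indices $j$ and $\pi(j)$ are all distinct, so \eqref{eq:paired} gives
$\nt d=2\sum_{j\in B\setminus A}|y_j|\le2\norm r_1\le2\nt r$. It follows that
\[
 \nt{x-z}=\nt{r+d}\le\kappa_\theta(\nt r+\nt d)\le3\kappa_\theta\nt{x-y}.
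 \qedhere
\]
\end{proof}

\section{Failure of quasi-greediness and Schauder orderings}\label{sec:failure}

Let $A,B\subset\N$ be disjoint sets with $m\ge1$ elements each. The auxiliary
entry of $\one_A$ is $-m$, so $D_t(\one_A)$ equals $-m$ for $1\le t<m$ and
vanishes for all other $t$. Thus $H(\one_A)=m\log m$. As $\one_A-\one_B$ is
paired, we get
\begin{equation}\label{eq:blocks}
 \nt{\one_A}=\nt{\one_B}=m\Big(1+\frac\theta\e\log m\Big),\qquad
 \nt{\one_A-\one_B}=2m.
\end{equation}

\begin{theorem}\label{thm:fail}
The basis $(e_n)$ is not quasi-greedy, and none of its rearrangements is a
Schauder basis. The space $X$ is not locally convex.
\end{theorem}

\begin{proof}
The set $A$ is greedy for $f=\one_A-\one_B$, and by \eqref{eq:blocks}
\[
 \frac{\nt{f-P_Af}}{\nt f}=\frac{\nt{P_Af}}{\nt f}
 =\frac12\Big(1+\frac\theta\e\log m\Big)\longrightarrow\infty
 \qquad(m\to\infty).
\]
So the basis is not quasi-greedy. Since $A$ was any set with $m$ elements, the
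partial sum projections of any rearrangement have unbounded norms. By the
uniform boundedness principle they cannot converge pointwise. Finally, the
vectors $\one_A/m$ lie in the convex hull of the bounded set $\{e_n:n\in\N\}$
and are unbounded by \eqref{eq:blocks}. This cannot happen in a locally convex
space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Everything except (4) is contained in Proposition~\ref{prop:basis} and
Theorems~\ref{thm:sg} and~\ref{thm:fail}, since a basis which is not
quasi-greedy is not almost greedy. Given $0<p<1$, choose $\theta>0$ with
$\kappa_\theta=2^{1/p-1}$. The Aoki--Rolewicz theorem gives a $p$-norm
equivalent to this $\nt\cdot$, and hence to the whole family. An equivalent
renorming leaves the topology, the coordinate functionals and the greedy sets
unchanged, and affects only the constants in the definitions of
Section~\ref{sec:prelim}. This proves (4).
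\end{proof}

\section{Further remarks}\label{sec:further}

\begin{remark}[The two functionals]
Bern\'a's functional is $\sup_{t>0}|F_t(x)|$, where, in our notation,
$F_t(x)=\sum_{n\ge0}x_n\log\max\{|x_n|,t\}$. Since
$z\log\max\{|z|,t\}=z\log t+\int_t^\infty[z]_s\,ds/s$ and
$\sum_{n\ge0}x_n=0$, we have
\[
 F_t(x)=\int_t^\infty D_s(x)\,\frac{ds}s.
\]
So $H(x)$ is the total variation of the function $t\mapsto F_t(x)$ whose
supremum is taken in \cite{Berna26}. Working with the integrand is what
removes the logarithmic estimates.
\end{remark}

\begin{remark}[The normalization]
The factor $1/\e$ in $\nt\cdot$ conceals no loss, because the $3$ in
\eqref{eq:scalar} can be replaced by $1$. Indeed, let $a\le b\le c$ be the
moduli of $u$, $v$, $u+v$ in increasing order, so that $c\le a+b$. Then
$|\delta_t(u,v)|$ equals $a\le t$ on $[a,b)$, equals $c\le2t$ on $[b,c)$, and
is zero elsewhere. The integral is therefore at most
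$(b-a)+2(c-b)\le a+b\le|u|+|v|$. Consequently the quasi-norm
$\norm x_1+\theta H(x)$, which takes the same values as Bern\'a's on $\one_A$
and $\one_A-\one_B$, has semi-greedy constant at most
$3+6\theta<3+18\theta/\e$.
\end{remark}

\begin{remark}[Minimizers and ties]
Two complements proved in \cite{Berna26} hold here as well. First, the infimum
of $\nt{x-z}$ over $z\in E_A$ is attained: on the finite-dimensional space
$E_A$ this function is lower semicontinuous by Lemma~\ref{lem:H}(c), and it
tends to infinity with $\norm z_1$. Second, quasi-greediness fails even
without ties. The only greedy set of size $m$ for $g=(1+1/m)\one_A-\one_B$ is
$A$, and $g-P_Ag=-\one_B$ has quasi-norm of order $m\log m$, while
$\nt g\le\kappa_\theta(2m+\nt{\one_A}/m)=O(m)$.
\end{remark}

\end{document}
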